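\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bnorm}[1]{\bigl\lVert #1\bigr\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Symmetrization of Gaussian chaoses]{Symmetrization of Gaussian
Chaoses: An Elementary Proof of the Partition Moment Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the partition moment estimate
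for decoupled Gaussian chaoses of any order in any real Banach space,
conjectured by Adamczak, Lata\l a and Meller and proved by Zhao.
One symmetrization bounds the moment of a chaos by its weak moment and
by moments of partial averages of its norm. Each of these is a moment
of a chaos of lower order, so induction completes the proof.
The argument uses no chaining, concentration or entropy inequality.
It does not assume Lata\l a's scalar theorem, which follows as a corollary.
\end{abstract}

\maketitle

\section{Partition moments by symmetrization}

How much Gaussian theory does it take to estimate the moments of a
Banach-valued chaos? It is enough to know the moments of one Gaussian
variable and that the sum and difference of two independent standard
Gaussian vectors are independent.

Fix finite-dimensional real Hilbert spaces $H_1,\ldots,H_d$ carrying
independent standard Gaussian vectors $g=(g_1,\ldots,g_d)$.
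For $B\subseteq[d]=\{1,\ldots,d\}$ put $H_B=\bigotimes_{i\in B}H_i$ and
$g_B=\bigotimes_{i\in B}g_i$, with $H_\varnothing=\R$ and
$g_\varnothing=1$. Hilbert norms are written $|\cdot|$.
A linear map $A$ from $H_{[d]}$ to a real Banach space $F$ defines the
chaos $X_A=A(g)=A(g_1,\ldots,g_d)$ of order $d$. Here and below the
arguments of $A$ are tensored together, each in its own slots.
We write $\norm{X}_p=(\E\norm{X}^p)^{1/p}$.

Denote by $\cP(J)$ the partitions of $J\subseteq[d]$ into nonempty
blocks, so that $\cP(\varnothing)$ consists of the empty partition.
A \emph{test} for $\pi\in\cP(J)$ is a family $x_\pi=(x_B)_{B\in\pi}$
with $x_B\in H_B$ and $|x_B|\le1$. Taking suprema over tests, define
\[
 a_\pi(A)=\sup_{x_\pi}\E\norm{A(x_\pi,g_{J^c})},\qquad
 R_p(A)=\sum_{J\subseteq[d]}\sum_{\pi\in\cP(J)}p^{|\pi|/2}a_\pi(A).
\]

\begin{theorem}[Two-sided partition bound]\label{thm:main}
There are constants $C_d$, depending on the order $d\ge1$ alone, such
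that for all $A$ as above and all $1\le p<\infty$,
\begin{equation}\label{eq:main}
 C_d^{-1}R_p(A)\le\norm{X_A}_p\le C_dR_p(A).
\end{equation}
More precisely,
\begin{equation}\label{eq:explicit}
 2^{-d}\max_{J\subseteq[d],\ \pi\in\cP(J)}p^{|\pi|/2}a_\pi(A)
 \le\norm{X_A}_p\le2^{d(d+1)/2}R_p(A).
\end{equation}
\end{theorem}

Adamczak, Lata\l a and Meller proved the lower bound in \eqref{eq:main}
and conjectured the upper bound
\cite[Theorem~2.1 and Conjecture~2.2]{ALM}.
The case $F=\R$ is Lata\l a's theorem \cite{Latala}. Lehec \cite{Lehec}
shortened its proof by generic chaining, and Aden-Ali \cite{AdenAli}
replaced the chaining by a PAC-Bayesian bound for random tensors.
Bednorz, Martynek and Meller \cite{BMM} settled $d=2$ with Maurer's chain
rule \cite{Maurer}, which rests on the majorizing measure theorem.
Zhao has given two proofs for general $d$. The first
\cite[Theorem~1.1]{ZhaoTransfer} feeds an inequality of \cite{BMM}
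into an induction on Gaussian widths. The second
\cite[Corollary~2.2, Theorem~3.4 and Corollary~4.1]{ZhaoSplits} builds a
two-branch coupling in each slot, compares $X_A$ with scalar chaoses on
all subsets of the slots, and then invokes Lata\l a's theorem.
That comparison also covers non-Gaussian laws, which we do not treat.

The proof below uses none of these results, but it borrows two ideas.
From \cite{ZhaoTransfer} we take the view of a partial average as an
$L^1$-valued chaos. From the Gaussian coupling of \cite{ZhaoSplits} we
take the idea of adding independent noise, norming the chaos at the noisy
point, and using a rotated vector independent of that point.
Up to constants, Lemma~\ref{lem:sym} is a consequence of the comparison
proved there. We make two simplifications. First, the norming functional
enters a single term, as in classical symmetrization
\cite[Section~6.1]{LT}, and the triangle inequality handles the rest.
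This removes the mixture of couplings and its conditional independence
relations. Second, and chiefly, integrating out one slot of that single
term leaves a Hilbert-valued chaos of order $d-1$. This familiar
identity brings the scalar term under the induction hypothesis, so
Lata\l a's theorem is no longer needed as an input.

Let $\gamma_p$ be the $L^p$ norm of a standard real Gaussian variable.
For $p\ge1$, $y\in H_i$ and $z\in H_B$ we have
\begin{equation}\label{eq:gauss}
 \tfrac12\sqrt p\le\gamma_p\le\sqrt p,\qquad
 \norm{\ip{y}{g_i}}_p=\gamma_p|y|,\qquad
 \E\ip{z}{g_B}^2=|z|^2.
\end{equation}
The last identity says that the coordinates of $g_B$ are orthonormal
in $L^2$. Let $\E_K$ denote integration in $(g_i)_{i\in K}$, and
define the weak moment
\[
 \sigma_p(A)=\sup_{\varphi\in F^*,\ \norm{\varphi}\le1}
 \norm{\varphi(X_A)}_p.
\]

\begin{lemma}[Symmetrization]\label{lem:sym}
For $d\ge1$ and $1\le p<\infty$,
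\begin{equation}\label{eq:sym}
 \norm{X_A}_p\le2^{d/2}\sigma_p(A)
 +2\sum_{\substack{K\subseteq[d]\\|K|\ \mathrm{odd}}}
 \bnorm{\E_K\norm{X_A}}_p.
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be an independent copy of $g$. Then $u=g+h$ and $v=g-h$ are
independent, and each has the law of $\sqrt2\,g$. Put
\[
 \Delta=\bigl(\norm{A(u)}-\norm{A(u)-A(v)}\bigr)_+.
\]
For fixed $u$, choose $\varphi\in F^*$ with $\norm\varphi\le1$ and
$\varphi(A(u))=\norm{A(u)}$. Then
$\norm{A(u)-A(v)}\ge\norm{A(u)}-\varphi(A(v))$, so
$\Delta\le|\varphi(A(v))|$. Since $A(v)$ has the law of $2^{d/2}X_A$,
we get $\E_v\Delta^p\le(2^{d/2}\sigma_p(A))^p$ for every $u$.
Hence $\norm\Delta_p\le2^{d/2}\sigma_p(A)$.

Multilinearity gives
$A(g\pm h)=\sum_{K\subseteq[d]}(\pm1)^{|K|}A(h_K,g_{K^c})$. Therefore
\[
 \E_hA(u)=X_A,\qquad
 A(u)-A(v)=2\sum_{|K|\ \mathrm{odd}}A(h_K,g_{K^c}).
\]
By Jensen's inequality and the triangle inequality, for every $g$,
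\[
 \norm{X_A}\le\E_h\norm{A(u)}
 \le\E_h\Delta+\E_h\norm{A(u)-A(v)}
 \le\E_h\Delta+2\sum_{|K|\ \mathrm{odd}}\E_K\norm{X_A}.
\]
Take $L^p$ norms in $g$ and use $\norm{\E_h\Delta}_p\le\norm\Delta_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of terms in $R_p(A)$ depends only on $d$, so it suffices to
prove \eqref{eq:explicit}.

\smallskip
\emph{Upper bound.} Put $c_d=2^{d(d+1)/2}$. We show
$\norm{X_A}_p\le c_dR_p(A)$ by induction on $d\ge0$, for all Banach
spaces at once. For $d=0$ the chaos is a constant vector and both sides
equal its norm. Let $d\ge1$, and split $R_p(A)=P+Q$, where $P$ collects
the terms with $J=[d]$ and $Q$ those with $J\ne[d]$.

Let $K\ne\varnothing$. The map $A_K:w\mapsto A(w,g_K)$ from $H_{K^c}$ to
the Banach space $L^1((g_i)_{i\in K};F)$ defines a chaos of order
$d-|K|<d$, whose norm is $\E_K\norm{X_A}$. By Fubini's theorem,
$a_\pi(A_K)=a_\pi(A)$ for every partition $\pi$ of a subset of $K^c$.
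Thus $R_p(A_K)\le Q$, and by induction
\begin{equation}\label{eq:averaged}
 \bnorm{\E_K\norm{X_A}}_p\le c_{d-1}Q.
\end{equation}

Next fix $\varphi\in F^*$ with $\norm\varphi\le1$, and define
$Z:H_{[d-1]}\to H_d$ by $\ip{Zw}{y}=\varphi(A(w,y))$. Then
$\varphi(X_A)=\ip{X_Z}{g_d}$, where $X_Z$ is an $H_d$-valued chaos of
order $d-1$ independent of $g_d$. By \eqref{eq:gauss} and induction,
\[
 \norm{\varphi(X_A)}_p=\gamma_p\norm{X_Z}_p\le c_{d-1}\sqrt p\,R_p(Z).
\]
Let $J\subseteq[d-1]$ and $\pi\in\cP(J)$, and put $I=[d]\setminus J$,
so that $d\in I$. Given a test $x_\pi$, let $z\in H_I$ represent the
functional $w\mapsto\varphi(A(x_\pi,w))$ on $H_I$. Then
$|z|\le a_{\pi\cup\{I\}}(A)$ by definition, and \eqref{eq:gauss} gives
\[
 \E|Z(x_\pi,g_{I\setminus\{d\}})|^2
 =\E\ip{Z(x_\pi,g_{I\setminus\{d\}})}{g_d}^2
 =\E\ip{z}{g_I}^2=|z|^2.
\]
Hence $a_\pi(Z)\le a_{\pi\cup\{I\}}(A)$ by Cauchy--Schwarz.
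The map $\pi\mapsto\pi\cup\{I\}$ is a bijection from the partitions of
subsets of $[d-1]$ onto $\cP([d])$, and it adds exactly one block.
It follows that $\sqrt p\,R_p(Z)\le P$, and so
\begin{equation}\label{eq:weak}
 \sigma_p(A)\le c_{d-1}P.
\end{equation}

There are $2^{d-1}$ odd subsets of $[d]$. Substituting
\eqref{eq:averaged} and \eqref{eq:weak} in \eqref{eq:sym}, we obtain
\[
 \norm{X_A}_p\le c_{d-1}\bigl(2^{d/2}P+2^dQ\bigr)\le c_dR_p(A).
\]

\smallskip
\emph{Lower bound.} We first show, by induction on $|B|\ge1$, that
\begin{equation}\label{eq:block}
 \norm{\ip{z}{g_B}}_p\ge2^{-|B|}\sqrt p\,|z|
 \qquad(z\in H_B,\ p\ge1).
\end{equation}
For $|B|=1$ this is in \eqref{eq:gauss}. Otherwise pick $i\in B$ and an
orthonormal basis $(e_l)$ of $H_i$, write $z=\sum_lz_l\otimes e_l$, and
put $\xi_l=\ip{z_l}{g_{B\setminus\{i\}}}$. Integration in $g_i$,
Jensen's inequality and the induction hypothesis at $p=1$ give
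\[
 \norm{\ip{z}{g_B}}_p
 =\gamma_p\Bigl\lVert\Bigl(\sum_l\xi_l^2\Bigr)^{1/2}\Bigr\rVert_p
 \ge\gamma_p\Bigl(\sum_l(\E|\xi_l|)^2\Bigr)^{1/2}
 \ge\frac{\sqrt p}{2}\,2^{-(|B|-1)}|z|.
\]

Now let $x_\pi$ be a test for $\pi\in\cP(J)$, and let $B\in\pi$.
With $(g_i)_{i\notin B}$ fixed, choose $\varphi$ in the unit ball of
$F^*$ that norms $A(x_B,g_{B^c})$. The functional
$w\mapsto\varphi(A(w,g_{B^c}))$ on $H_B$ has norm at least
$\norm{A(x_B,g_{B^c})}$. By \eqref{eq:block},
$(\E_B\norm{X_A}^p)^{1/p}\ge2^{-|B|}\sqrt p\,\norm{A(x_B,g_{B^c})}$.
Integrating the other slots yields
\[
 \norm{X_A}_p\ge2^{-|B|}\sqrt p\,\norm{A(x_B,g_{B^c})}_p.
\]
The right side is again a moment of a chaos, so the step can be repeated
for each remaining block of $\pi$. This gives
\[
 \norm{X_A}_p\ge2^{-|J|}p^{|\pi|/2}\norm{A(x_\pi,g_{J^c})}_p
 \ge2^{-d}p^{|\pi|/2}\,\E\norm{A(x_\pi,g_{J^c})},
\]
which also holds for the empty partition. Take the supremum over tests.
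\end{proof}

\begin{corollary}[Lata\l a's scalar theorem \cite{Latala}]
If $F=\R$, then for $d\ge1$ and $1\le p<\infty$,
\[
 \norm{X_A}_p\asymp_d\sum_{\pi\in\cP([d])}p^{|\pi|/2}
 \sup_{x_\pi}|A(x_\pi)|.
\]
\end{corollary}

\begin{proof}
The sum is $P$, and $\norm{X_A}_p=\sigma_p(A)$. Apply \eqref{eq:weak}
and the lower bound in \eqref{eq:main}.
\end{proof}

\section{Growth of the constants}

The proof of Theorem~\ref{thm:main} is complete. Changing the angle of
the rotation in Lemma~\ref{lem:sym} improves its constant from
$e^{O(d^2)}$ to $e^{O(d\log d)}$. Write $b_n=\#\cP([n])$ for the Bell
numbers. By the bijection used above, $R_p(A)$ has $b_{d+1}$ terms.

\begin{proposition}[Dependence on the order]
The least constant $C_d$ for which both inequalities in \eqref{eq:main}
hold satisfies
\[
 b_{d+1}\le C_d\le(4d^{3/2})^d.
\]
In particular, $\log C_d\asymp d\log d$ for $d\ge2$.
\end{proposition}

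\begin{proof}
For $s\ge1$, the vectors $u=g+sh$ and $v=g-h/s$ are independent, and $v$
has the law of $(1+s^{-2})^{1/2}g$. The coefficient of $A(h_K,g_{K^c})$
in $A(u)-A(v)$ is $s^{|K|}-(-1/s)^{|K|}$. It vanishes for
$K=\varnothing$ and has modulus at most $2s^{|K|}$ otherwise.
With this choice the proof of Lemma~\ref{lem:sym} gives
\[
 \norm{X_A}_p\le(1+s^{-2})^{d/2}\sigma_p(A)
 +2\sum_{K\ne\varnothing}s^{|K|}\bnorm{\E_K\norm{X_A}}_p.
\]
We show by induction that the upper bound holds in order $d$ with
constant $(3d^{3/2})^d$, read as $1$ for $d=0$. For $d\ge1$ put
$s=\sqrt d$ and $\lambda=3d^{3/2}$. The induction hypothesis gives the
constant $\lambda^m$ in each order $m<d$. Thus \eqref{eq:averaged} and
\eqref{eq:weak} hold with $\lambda^{d-|K|}$ and $\lambda^{d-1}$,
respectively, in place of $c_{d-1}$. Since $s/\lambda=1/(3d)$,
\[
 \norm{X_A}_p\le\sqrt e\,\lambda^{d-1}P
 +2\lambda^d\Bigl(\bigl(1+\tfrac1{3d}\bigr)^d-1\Bigr)Q
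 \le\lambda^dR_p(A),
\]
where we used $\sqrt e<\lambda$ and $2(e^{1/3}-1)<1$.
In the other direction, \eqref{eq:explicit} and
$b_{d+1}\le(d+1)!\le(2d)^d$ give $R_p(A)\le(4d)^d\norm{X_A}_p$.

For $H_i=F=\R$ and $X_A=g_1\cdots g_d$, every $\pi\in\cP(J)$ has
$a_\pi(A)=\gamma_1^{d-|J|}\ge\norm{X_A}_1$. The left inequality in
\eqref{eq:main} at $p=1$ therefore forces $C_d\ge b_{d+1}$.
Finally, $b_n\ge k^{n-k}$ for $1\le k\le n$: put $1,\ldots,k$ in
different blocks and distribute the other elements among them.
The choice $k=\lceil n/2\rceil$ gives the last assertion.
\end{proof}

\section*{Use of generative AI}

This paper, including its proofs, was written by an AI language model.

\end{document}
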